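\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Singular moduli with at most two prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all singular moduli whose norm has at most two prime divisors. They form nine Galois orbits. In particular, $-2^{15}$ is the only singular modulus whose norm is, up to sign, a prime power. This answers a question of Herrero, Menares and Rivera-Letelier.
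\end{abstract}

\maketitle

\section{Introduction}

A \emph{singular modulus} of discriminant $d<0$ is the $j$-invariant of an elliptic curve whose endomorphism ring is the quadratic order of discriminant $d$. These numbers are algebraic integers, and those of a given discriminant form one Galois orbit over $\QQ$. For $d\neq-3$ they are non-zero, and we write $N_d$ for the absolute value of their norm. The formula of Gross--Zagier \cite{GZ} explains why $N_d$ tends to have many small prime factors, but it is not easy to show that any of them actually occur. In this paper, we find all the discriminants, fundamental or not, for which $N_d$ has fewer than three.

For a set $T$ of primes, a non-zero singular modulus is a \emph{$T$-unit} if every prime divisor of $N_d$ lies in $T$. Habegger \cite{Ha} proved that only finitely many singular moduli are units, and Bilu--Habegger--K\"uhne \cite{BHK} proved that none is. Li \cite{Li} extended the latter result to differences of singular moduli, and Campagna \cite{Ca1} extended it to $T_0$-units, where $T_0$ is the set of primes $\equiv1\bmod 3$.

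For an arbitrary finite set $T$, Herrero--Menares--Rivera-Letelier \cite{HMR} showed that only finitely many singular moduli are $T$-units. Their proof is ineffective, and they asked whether
\[
j\left(\frac{1+\sqrt{-11}}{2}\right)=-2^{15}
\]
is the only one for $T=\{2\}$ \cite[Question~1.2]{HMR}. Under the generalized Riemann hypothesis, Campagna \cite[Th.~1.4]{Ca2} obtained an effective bound, depending on $p$, for $T=T_0\cup\{p\}$ with $p\geq5$. He also conjectured that finiteness persists when only the cardinality of $T$ is fixed \cite[Conj.~7.1]{Ca2}.

Our main result is the complete list for $\#T\leq2$.

\begin{theorem}\label{thm:main}
Let $d\neq-3$ be a negative discriminant. Then $N_d$ has at least three distinct prime divisors, except in the following nine cases:
\[
\begin{array}{c|ccccccccc}
d&-4&-7&-8&-11&-19&-35&-51&-59&-83\\ \hline
N_d&2^63^3&3^35^3&2^65^3&2^{15}&2^{15}3^3&2^{30}5^3&2^{33}3^6&2^{48}11^3&2^{48}5^9
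\end{array}
\]
\end{theorem}

\begin{corollary}\label{cor:main}
If a singular modulus is a $(T_0\cup\{p\})$-unit for some prime $p$, then it equals $-2^{15}$ and $p=2$. If it is a $(T_0\cup\{p,q\})$-unit for some primes $p,q$, then its discriminant is one of the nine above.
\end{corollary}

Thus the question of \cite{HMR} has an affirmative answer, and Campagna's conjecture holds for sets of at most two primes.

To prove Theorem~\ref{thm:main}, we assume that $N_d$ has at most two prime divisors and treat three ranges of $d$ separately.

For large $|d|$ we follow the general plan of \cite{Ha}, \cite{BHK}, \cite{HMR}, \cite{Ca2}: a lower bound for the height is compared with an upper bound for the contribution of the conjugates close to $0$. Our observation is that the assumption forces one of $2,3,5$ to split in $\QQ(\sqrt d)$, whereas none of them splits in $\QQ(\sqrt{-3})$. We move along the Galois orbit by isogenies at the split prime, as in Linnik's method \cite{Lin}, and show that a conjugate close to $0$ is followed by many that are not. This works in the same way at every place, needs no equidistribution theorem, and gives $|d|\leq5\cdot10^{11}$.

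For $5\cdot10^4<|d|\leq5\cdot10^{11}$ we produce a third prime divisor of $N_d$ by sifting the integers $(3|d|-x^2)/4$ of the Gross--Zagier formula. The weights are of Kuhn's type (see \cite[Ch.~9]{HR}).

For $|d|\leq5\cdot10^4$ we quote the computation in \cite[Sect.~7]{Ca2}. Apart from this computation and an estimate of McCurley \cite{Mc} for the primes $\equiv2\bmod3$, the numerical work can be checked with a pocket calculator.

The paper is arranged in the following way. In Sect.~\ref{sec:primes}, we collect what is needed about the prime divisors of $N_d$. In Sect.~\ref{sec:close}, we bound the proportion of conjugates close to $0$, and in Sect.~\ref{sec:height}, we bound the height from below. Large discriminants are excluded in Sect.~\ref{sec:large} and intermediate ones in Sect.~\ref{sec:sieve}. In Sect.~\ref{sec:proof}, we complete the proofs and mention two problems. Two numerical estimates are postponed to an appendix.

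\section{The prime divisors of the norm}\label{sec:primes}

\subsection{Notation}
We fix a negative discriminant $d\neq-3$. Let $K=\QQ(\sqrt d)$, let $d_K$ be its discriminant and $\chi$ its quadratic character, and write $d=f^2d_K$. Let $\Ocal\subset K$ be the order of discriminant $d$, let $J$ be the set of singular moduli of discriminant $d$, and let $S$ be the set of prime divisors of $N_d$. For a function $\varphi$ on $J$, we denote by $\av{\varphi}$ its mean value and by $\Pr(\varphi>t)$ the proportion of $j\in J$ with $\varphi(j)>t$. We set
\[
D=3|d|,\qquad \rho=\frac{1+\sqrt{-3}}2,\qquad
\Pcal=\{q\text{ prime}\mid q\equiv2\bmod3,\ q\geq11\}.
\]
Let $E_0$ be the elliptic curve with $j$-invariant $0$, so that $\End(E_0)=\ZZ[\rho]$. For Deuring's theorems on reduction and lifting we refer to \cite[Ch.~13]{La}, and for quaternion orders to \cite{Vo}.

\subsection{The three cases}
The next lemma is well known (cf.~\cite{Ca1}).

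\begin{lemma}\label{lem:split}
\textup{(1)} If $p\in\{2,3,5\}$ does not split in $K$, then $p\in S$.

\textup{(2)} If $K\neq\QQ(\rho)$, then a prime of $S$ splits neither in $K$ nor in $\QQ(\rho)$.
\end{lemma}

\begin{proof}
A CM elliptic curve has supersingular reduction exactly at the primes that do not split in its CM field. For $p\leq5$ the only supersingular invariant is $0$, which gives (1). If $p\in S$, then some curve with CM by $\Ocal$ has the same reduction as $E_0$ at a place above $p$. The endomorphism algebra of this reduction contains both $K$ and $\QQ(\rho)$, so the reduction is supersingular. This gives (2).
\end{proof}

Suppose that $\#S\leq2$. By (1), one of $2,3,5$ splits in $K$. Hence $K\neq\QQ(\rho)$, and $S\subset\{2,3,5\}\cup\Pcal$ by (2). Moreover, we are in one of the following cases:
\begin{itemize}
\item[(I)] $S=\{2,5\}$, and $3$ splits in $K$.
\item[(II)] $S=\{2,3\}$, and $5$ splits in $K$.
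\item[(III)] Either $2$ splits in $K$, or both $3$ and $5$ split in $K$.
\end{itemize}

\subsection{A criterion for a prime to divide the norm}
For an integer $x\equiv d\bmod2$ with $x^2<D$, we consider the positive integer
\[
n_x=(D-x^2)/4 .
\]
When $d$ is fundamental and prime to $3$, the following criterion is contained in \cite{GZ}. We include a proof because we need it for all $d$.

\begin{proposition}\label{prop:criterion}
Assume that $3\nmid x$, that exactly one prime $q\equiv2\bmod3$ divides $n_x$ to an odd power, and that no prime $\equiv2\bmod3$ divides both $n_x$ and $f$. Then $q\in S$.
\end{proposition}

\begin{proof}
Put $n=n_x$. Then $n\equiv2\bmod3$. Let $\mathbf B$ be the quaternion algebra over $\QQ$ generated by $\mathbf i,\mathbf k$ with $\mathbf i^2=-3$, $\mathbf k^2=-n$ and $\mathbf{ik}=-\mathbf{ki}$. It is split at $3$ because $-n\equiv1\bmod3$, and so it is ramified exactly at $q$ and $\infty$. We set
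\[
\rho=\frac{1+\mathbf i}2,\qquad \beta=\frac{x\mathbf i+2\mathbf{ik}}3,\qquad\theta=\frac{d+\beta}2 .
\]
Then $\beta^2=d$, so $\ZZ[\theta]\cong\Ocal$. Further, $\trd(\rho\theta)=(d-x)/2\in\ZZ$ and $\rho\theta-\theta\rho=-\mathbf k$. Hence $1,\rho,\theta,\rho\theta$ is a basis of an order of reduced discriminant $\nrd(\mathbf k)=n$.

We choose, one prime $p$ at a time, a maximal order $\mathcal M$ containing $\rho$ and $\theta$ with $\mathcal M\cap\QQ(\theta)=\ZZ[\theta]$. If $p\nmid f$, any maximal order containing $\rho$ and $\theta$ will do. If $p\nmid n$, the order above is already maximal at $p$, and $\ZZ_p[\theta]$ is a direct summand of it.

If $p$ divides both $f$ and $n$, then $p\equiv1\bmod3$. We identify $\mathbf B\otimes\QQ_p$ with $M_2(\QQ_p)$ so that $\rho$ is diagonal. Its eigenvalues are distinct modulo $p$. Since $\trd(\theta)$, $\trd(\rho\theta)$ and $\nrd(\theta)$ are integers, the diagonal entries of $\theta$ and the product of its off-diagonal entries lie in $\ZZ_p$. This product is non-zero because $\rho$ and $\theta$ generate $\mathbf B$. After conjugating by a diagonal matrix, one off-diagonal entry of $\theta$ equals $1$, and we can take $M_2(\ZZ_p)$.

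By Deuring's correspondence, $\mathcal M\cong\End(\overline E)$ for a supersingular curve $\overline E$ in characteristic $q$. Since $\rho\in\mathcal M$, we have $j(\overline E)=0$. By Deuring's lifting theorem, $(\overline E,\theta)$ lifts to a pair $(E,\theta)$ in characteristic zero. Then $\ZZ[\theta]\subset\End(E)\subset\mathcal M\cap\QQ(\theta)=\ZZ[\theta]$. Thus $j(E)\in J$, and $j(E)$ reduces to $0$ at a place above $q$.
\end{proof}

\section{Conjugates close to zero}\label{sec:close}

In this section we assume $\#S\leq2$. For every place $v\in S\cup\{\infty\}$ we define a function $R_v$ on $J$ that is large when $j$ is $v$-adically close to $0$, and we show that it is rarely large.

We call an integer $m>1$ \emph{separating} if $m\neq3$ and each prime factor of $m$ belongs to $\{2,3,5\}$ and splits in $K$. By Lemma~\ref{lem:split}, such an $m$ is prime to every $p\in S$. Since $2$ and $5$ are inert and $3$ is ramified in $\QQ(\rho)$,
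\begin{equation}\label{eqn:primitive}
\text{no primitive element of $\ZZ[\rho]$ has separating norm.}
\end{equation}
Here an element is primitive if it is not divisible by any integer $>1$.

\subsection{The finite places}
Let $p\in S$. Then $p=3$ or $p\equiv2\bmod3$. We fix an embedding $\overline\QQ\subset\overline\QQ_p$ and normalize the valuation by $\ord_p(p)=1$. Let $W_0$ be the ring of integers of the completed maximal unramified extension of $\QQ_p(\rho)$. Let $W\supset W_0$ be the ring of integers of a finite extension over which $E_0$ and all the curves with invariant in $J$ have good reduction and all homomorphisms between them are defined. We regard these curves as curves over $W$. For $\delta>0$ we set
\[
r_p(\delta)=p^{2\lceil\delta\rceil-1}\quad(p\neq3),\qquad r_3(\delta)=3^{\lceil2\delta\rceil},
\]
and we put $r_p(0)=1$.

\begin{lemma}\label{lem:gross}
Let $a\in W$ be a non-zero non-unit, and let $\phi$ be an endomorphism of $E_0\bmod a$ that does not lie in $\ZZ[\rho]$. Then
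\[
r_p(\ord_p a)\leq\tfrac34|\disc\phi|\leq3\deg\phi,
\]
where $\disc\phi=\trd(\phi)^2-4\deg\phi$.
\end{lemma}

\begin{proof}
Let $\mathcal M_p$ be the endomorphism ring of the formal group of the special fibre of $E_0$. It is the maximal order of the quaternion division algebra over $\QQ_p$. Put $\varpi=p$ if $p\neq3$ and $\varpi=\sqrt{-3}$ if $p=3$. The formal group of $E_0$ is the base change of the canonical lifting over $W_0$. By Gross \cite{Gr}, the endomorphism ring of this lifting modulo $\varpi^k$ is $\ZZ_p[\rho]+\varpi^{k-1}\mathcal M_p$.

The locus to which an element of $\mathcal M_p$ lifts is defined by an ideal of $W_0$. Hence $\phi\in\ZZ_p[\rho]+\varpi^{k-1}\mathcal M_p$ with $k=\lceil\ord_pa/\ord_p\varpi\rceil$. Commutators lie in the maximal ideal of $\mathcal M_p$, because its residue ring is commutative. So the positive integer $\nrd(\phi\rho-\rho\phi)$ is divisible by $p\cdot\nrd(\varpi)^{k-1}=r_p(\ord_pa)$.

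On the other hand, if $\phi_0$ and $\rho_0$ are the trace-free parts of $\phi$ and $\rho$, then
\[
\nrd(\phi\rho-\rho\phi)=\nrd(\phi_0\rho_0-\rho_0\phi_0)\leq4\nrd(\phi_0)\nrd(\rho_0)=\tfrac34|\disc\phi| .
\]
Finally, $|\disc\phi|\leq4\deg\phi$.
\end{proof}

For $j=j(E)\in J$, let $\delta_p(j)$ be the largest value of $\ord_pa$ such that $E\cong E_0\bmod a$. It is $0$ if the special fibres are not isomorphic. We define
\[
R_p(j)=r_p(\delta_p(j)),\qquad
b_2=\tfrac{21}2\log2,\qquad b_p=\tfrac32\log p\quad(p\text{ odd}).
\]

\begin{proposition}\label{prop:finite}
Let $p\in S$ and $j,j'\in J$.
\begin{enumerate}
\item $R_p(j)\leq D/4$.
\item If $j$ and $j'$ are linked by a cyclic isogeny of separating degree $m$, then $\min\{R_p(j),R_p(j')\}\leq3m$.
\item If $R_p(j)=1$, then $\ord_pj=0$. Otherwise $\ord_p(j)\log p\leq\frac32\log R_p(j)+b_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $\delta_p(j)>0$. Take $a$ with $\ord_pa=\delta_p(j)$. A generator of $\Ocal$ gives an endomorphism of $E_0\bmod a$ of discriminant $d$. It is not in $\ZZ[\rho]$ because $K\neq\QQ(\rho)$, so Lemma~\ref{lem:gross} applies.

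(2) We may assume that $\delta=\min\{\delta_p(j),\delta_p(j')\}$ is positive. Take $a$ with $\ord_pa=\delta$. The isogeny gives an endomorphism $\phi$ of $E_0\bmod a$ of degree $m$. Since $p\nmid m$, its kernel on the special fibre is cyclic. Hence $\phi\notin\ZZ[\rho]$ by \eqref{eqn:primitive}, and Lemma~\ref{lem:gross} gives $r_p(\delta)\leq3m$.

(3) Let $\pi$ be a uniformizer of $W$. By \cite[Prop.~2.3]{GZ},
\[
\ord_pj=\ord_p(\pi)\sum_{n\geq1}\tfrac12\,\#\operatorname{Isom}_{W/\pi^n}(E,E_0).
\]
By Lemma~\ref{lem:gross}, $E_0\bmod a$ has exactly $6$ automorphisms unless $r_p(\ord_pa)\leq3$. This leaves two possibilities: $p=2$ and $\ord_pa\leq1$, with at most $24$ automorphisms, or $p=3$ and $\ord_pa\leq\frac12$, with at most $12$. Therefore $\ord_pj-3\delta_p(j)$ is at most $9$ for $p=2$, at most $\frac32$ for $p=3$, and zero for $p\geq5$. The assertion follows from the definition of $r_p$.
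\end{proof}

\subsection{The infinite place}
For $j=j(\tau)\in J$, let $r>0$ be the hyperbolic distance from $\tau$ to the orbit $\mathrm{SL}_2(\ZZ)\rho$. With $y=\operatorname{Im}\tau$, we define
\[
R_\infty(j)=(\sinh r)^{-2},\qquad \|\Delta\|(j)=y^6|\eta(\tau)|^{24},
\]
where $\eta$ is the Dedekind function. Both depend only on $j$.

\begin{proposition}\label{prop:infinite}
Assertions \textup{(1)} and \textup{(2)} of Proposition~\ref{prop:finite} hold for $R_\infty$. Moreover,
\begin{equation}\label{eqn:infinite}
\log|j|\geq-\log\|\Delta\|(j)+3.48-\tfrac32\log\max\{R_\infty(j),27\}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\tau$ with $j=j(\tau)$ and $\dist(\tau,\rho)=r$. It is a root of an integral polynomial $aX^2+bX+c$ of discriminant $d$ with $a>0$. Then $\cosh r=x/\sqrt D$ with $x=2a+b+2c$. Since $x^2\equiv D\bmod4$ and $r>0$, we get $\sinh^2r\geq4/D$. This is (1).

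For (2), choose $\tau'$ and $r'$ in the same way for $j'$. Then $\tau'=g\tau$ for a primitive integral matrix $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$ of determinant $m$. If $g\rho=\rho$, then $g$ is the matrix of multiplication by $g_3\rho+g_4$ on $\ZZ[\rho]$, contrary to \eqref{eqn:primitive}. Hence
\[
\sinh^2\frac{\dist(\rho,g\rho)}2=\frac{|g_1\rho+g_2-\rho(g_3\rho+g_4)|^2}{3m}\geq\frac1{3m}.
\]
Since $\dist(\rho,g\rho)\leq r+r'\leq2\max\{r,r'\}$, we obtain (2).

Finally, $|j|\cdot\|\Delta\|=(y^2|E_4(\tau)|)^3$, where $E_4$ is the normalized Eisenstein series of weight $4$. So \eqref{eqn:infinite} follows from Lemma~\ref{lem:E4} and $3\log3.2>3.48$.
\end{proof}

\subsection{The action of the split primes}
Let $\ell\in\{2,3,5\}$ split in $K$, and put $e=\ord_\ell f$. Then $\Ocal_\ell=\Ocal\otimes\ZZ_\ell$ is the lattice in $K\otimes\QQ_\ell=\QQ_\ell\times\QQ_\ell$ with basis $(1,1),(\ell^e,0)$. We let $t\in\QQ_\ell^\times$ act as $(t,1)$. Its matrix in this basis is $\left(\begin{smallmatrix}1&0\\(t-1)\ell^{-e}&t\end{smallmatrix}\right)$. Hence a scalar multiple of $t\Ocal_\ell$ is a sublattice of $\Ocal_\ell$ with cyclic quotient of order $\ell^{\lambda_\ell(t)}$, where
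\[
\lambda_\ell(t)=\begin{cases}|\ord_\ell t|+2e&\text{if }\ord_\ell t\neq0,\\
2\max\{0,\,e-\ord_\ell(t-1)\}&\text{if }\ord_\ell t=0.\end{cases}
\]

\begin{lemma}\label{lem:sets}
For each pair $(\ell,k)$ below, there is a finite set $T_\ell(k)\subset\QQ_\ell^\times$ such that $\ell^{\lambda_\ell(t/t')}$ is separating and at most $\ell^k$ for all distinct $t,t'\in T_\ell(k)$, and
\[
\#T_\ell(k)\geq\begin{cases}\max\{2,k-2\}&\text{if }\ell=2,\ k\geq3,\\
k/2+1&\text{if }\ell=3,\ k\geq0\text{ is even},\\
k+1&\text{if }\ell=5,\ k\geq2.\end{cases}
\]
\end{lemma}

\begin{pf}
\end{pf}
\begin{proof}
If $e=0$, take the powers $\ell^i$ with $0\leq i\leq k$, keeping only even $i$ when $\ell=3$.

Let $e\geq1$. Then $\lambda_\ell$ never takes the value $1$. If $k<2e$, take representatives modulo $\ell^e$ of the units $\equiv1\bmod\ell^{e-\lfloor k/2\rfloor}$. There are $\ell^{\lfloor k/2\rfloor}$ of them, which is enough. If $k\geq2e$, take the elements $\ell^iu$, where $0\leq i\leq k-2e$ and $u$ runs over representatives of $(\ZZ/\ell^e\ZZ)^\times$. There are $(k-2e+1)(\ell-1)\ell^{e-1}$ of them. This is enough because $2^{e-1}\geq2e-2$, $2\cdot3^{e-1}\geq e+1$ and $4\cdot5^{e-1}\geq2e+1$, and because for $\ell=2$, $e=1$ the number is $k-1\geq2$.
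\end{proof}

\begin{proposition}\label{prop:proportion}
For every $v\in S\cup\{\infty\}$, the following hold.
\begin{itemize}
\item In case \textup{(I)}, $\Pr(R_v>3\cdot9^i)\leq1/(i+1)$ for $i\geq1$.
\item In case \textup{(II)}, $\Pr(R_v>3\cdot5^i)\leq1/(i+1)$ for $i\geq2$.
\item In case \textup{(III)}, $\Pr(R_v>27)\leq1/2$, and $\Pr(R_v>96\cdot9^i)\leq1/(3i+3)$ for $i\geq0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T=\prod T_\ell(k_\ell)$ and $m_0=\prod\ell^{k_\ell}$, the products being taken over some of the split primes $\ell\in\{2,3,5\}$. We regard the elements of $T$ as id\`eles of $K$. Let $\mathfrak a$ be an invertible fractional ideal of $\Ocal$. Since $\mathfrak a$ is locally principal, any two of the curves $\CC/t\mathfrak a$ $(t\in T)$ are linked by a cyclic isogeny of separating degree at most $m_0$. By Propositions~\ref{prop:finite} and \ref{prop:infinite}, at most one $t\in T$ satisfies $R_v(j(\CC/t\mathfrak a))>3m_0$. Each $t$ permutes the ideal classes. Averaging over the class of $\mathfrak a$, we get
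\[
\Pr(R_v>3m_0)\leq1/\#T .
\]

In case (I) take $T_3(2i)$, and in case (II) take $T_5(i)$. In case (III), take $T_2(3)$ and $T_2(3i+5)$ if $2$ splits, and take $T_3(2)$ and $T_3(2i)\times T_5(2)$ otherwise.
\end{proof}

\section{A lower bound for the height}\label{sec:height}

This section does not use the assumption on $S$. Up to an additive constant, $\av{-\log\|\Delta\|}$ is twelve times the stable Faltings height of a curve with CM by $\Ocal$. Logarithmic lower bounds for this height go back to Colmez \cite{Co}, and an explicit one is used in \cite{BHK}. We need good constants, and we obtain them with the positivity device used in the unconditional discriminant bounds of Odlyzko and Poitou \cite{Po}.

\begin{proposition}\label{prop:height}
We have $\av{-\log\|\Delta\|}\geq\frac32\log|d|+1.05$.
\end{proposition}

\begin{proof}
Let $\gamma$ be Euler's constant, $\psi=\Gamma'/\Gamma$, and $\Lambda$ the von Mangoldt function. The logarithmic derivative of the completed $L$-function of $\chi$ is
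\[
\xi(s)=\frac12\log\frac{|d_K|}\pi+\frac12\psi\Big(\frac{s+1}2\Big)+\frac{L'}L(s,\chi),
\]
and $\xi(1-s)=-\xi(s)$. The Chowla--Selberg formula, as extended to all orders by Nakkajima--Taguchi \cite{NT}, reads
\begin{equation}\label{eqn:CS}
\av{-\log\|\Delta\|}=6\xi(1)+3\log4\pi-3\gamma+6\log f-6\sum_{p\mid f}e_p\log p,
\end{equation}
where, for $n=\ord_pf$,
\[
e_p=\frac{1-\chi(p)}{p-\chi(p)}\cdot\frac{1-p^{-n}}{1-p^{-1}} .
\]

\medskip
\textsl{Step 1.}\; We apply the residue theorem to $\pi\xi(s)/\sin\pi s$ in the strip $-\frac12\leq\operatorname{Re}s\leq\frac32$. As usual, the horizontal sides are taken at heights $\pm t$ where $\xi=O(\log^2t)$, so that their contribution tends to zero. The residues at $0$ and $1$ both equal $-\xi(1)$. By the functional equation and $\sin\pi(\frac32+it)=-\cosh\pi t$, we get
\[
2\xi(1)=\int_{-\infty}^\infty\frac{\xi(\frac32+it)}{\cosh\pi t}\,dt+\sum_w\frac\pi{\sin\pi w},
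\]
where $w$ runs over the non-trivial zeros of $L(s,\chi)$. Since $0<\operatorname{Re}w<1$, every term of the sum has positive real part. Moreover, $\operatorname{Re}\psi(\frac54+\frac{it}2)\geq\psi(\frac54)$ and
\[
\int_{-\infty}^\infty\frac{n^{-it}}{\cosh\pi t}\,dt=\frac{2\sqrt n}{n+1}.
\]
It follows that
\[
6\xi(1)\geq\frac32\log\frac{|d_K|}\pi+\frac32\psi\Big(\frac54\Big)-6\sum_{n\geq2}\frac{\Lambda(n)\chi(n)}{n(n+1)} .
\]

\medskip
\textsl{Step 2.}\; Since $\psi(\frac54)=4-\gamma-\frac\pi2-3\log2$, we have
\[
3\log4\pi-3\gamma-\tfrac32\log\pi+\tfrac32\psi(\tfrac54)>3.803 .
\]
Keeping only the terms $n\leq7$ in the last sum below, we also have
\begin{equation}\label{eqn:primesum}
\sum_{n\geq2}\frac{\Lambda(n)}{n(n+1)}=-\frac{\zeta'}{\zeta}(2)-\sum_{n\geq2}\frac{\Lambda(n)}{n^2(n+1)}<0.570-0.112=0.458 .
\end{equation}
Hence $6\xi(1)+3\log4\pi-3\gamma\geq\frac32\log|d_K|+1.05$. If $\chi(2)=-1$, the term $n=2$ enters with the sign opposite to that in \eqref{eqn:primesum}, and this bound improves by $2\log2$.

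\medskip
\textsl{Step 3.}\; We have $e_p\leq\frac12\ord_pf$, except when $p=2$, $\ord_2f=1$ and $\chi(2)=-1$, in which case $e_2=\frac23$. So the last two terms of \eqref{eqn:CS} add up to at least $3\log f$, or to at least $3\log f-\log2$ in the exceptional case. The improvement in Step~2 covers this loss. Since $\frac32\log|d_K|+3\log f=\frac32\log|d|$, the proof is complete.
\end{proof}

\section{Large discriminants}\label{sec:large}

\begin{proposition}\label{prop:large}
Assume $\#S\leq2$. Then $|d|\leq5\cdot10^{11}$ in cases \textup{(I)} and \textup{(II)}, and $|d|\leq10^{10}$ in case \textup{(III)}.
\end{proposition}

\begin{proof}
Suppose that $|d|$ exceeds the stated bound. Put $(A,b)=(4,9)$, $(4,5)$, $(128,9)$ in cases (I), (II), (III) respectively. Let $k$ be the least integer with $|d|\leq Ab^k$. Then $k\geq12$, $16$, $9$ respectively. We write $H_k=1+\frac12+\dots+\frac1k$.

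\medskip
\textsl{Step 1.}\; Let $v\in S\cup\{\infty\}$. Since $R_v\leq D/4\leq\frac34Ab^k$, we have
\[
\av{\log\max\{R_v,27\}}=\log27+\int_{27}^{\frac34Ab^k}\Pr(R_v>t)\,\frac{dt}t .
\]
By Proposition~\ref{prop:proportion}, this is at most
\[
U=\begin{cases}\log3+H_k\log9&\text{in case (I)},\\
\log75+(H_k-\frac32)\log5&\text{in case (II)},\\
\log27+\frac12\log\frac{96}{27}+\frac13H_k\log9&\text{in case (III)}.\end{cases}
\]

\medskip
\textsl{Step 2.}\; Let $p\in S$. By Proposition~\ref{prop:finite}~(3),
\begin{equation}\label{eqn:local}
\av{\ord_pj}\log p\leq\tfrac32U+c_p
\end{equation}
with $c_p=b_p\Pr(R_p>1)$. In particular, we may take $c_2=7.28$, $c_3=1.65$ and $c_5=2.42$.

In cases (I) and (III), at least half of the elements of $J$ satisfy $R_2\leq27$. For these elements $R_2\leq8$, by the definition of $r_2$. So in these cases \eqref{eqn:local} holds with $c_2=b_2-\frac34\log\frac{27}8<6.37$.

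In case (III), we have $c_p\leq4.71$ for every odd $p\in S$. For $p\leq23$ this follows from $b_p\leq\frac32\log23$. For larger $p$, note that $R_p>1$ implies $R_p\geq p$, and apply Proposition~\ref{prop:proportion}. If $27<p\leq96$, it gives $c_p\leq\frac34\log96<4$. If $96\cdot9^i<p\leq96\cdot9^{i+1}$, it gives $c_p\leq\frac12(\log96+\log9)<4$.

Thus $\sum_{p\in S}c_p\leq C$, where $C=8.79$, $8.93$, $11.08$ in the three cases.

\medskip
\textsl{Step 3.}\; The factorization of $N_d$ gives $\av{\log|j|}=\sum_{p\in S}\av{\ord_pj}\log p$. The right-hand side is at most $3U+C$ by Step~2. The left-hand side is at least $\frac32\log|d|+4.5-\frac32U$ by \eqref{eqn:infinite} and Proposition~\ref{prop:height}. Therefore
\begin{equation}\label{eqn:large}
\tfrac32\log|d|\leq\tfrac92U+C-4.5\leq
\begin{cases}9.24+9.89H_k&\text{in case (I)},\\
13.00+7.25H_k&\text{in case (II)},\\
24.27+3.30H_k&\text{in case (III)}.\end{cases}
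\end{equation}
The following table compares the outer sides of \eqref{eqn:large} for the first two values of $k$. For the first value we use the assumed lower bound on $|d|$, and for the second we use $|d|>Ab^{k-1}$.
\[
\begin{array}{l|cc|cc|cc}
&\multicolumn{2}{c|}{\text{(I)}}&\multicolumn{2}{c|}{\text{(II)}}&\multicolumn{2}{c}{\text{(III)}}\\
k&12&13&16&17&9&10\\ \hline
\text{left side exceeds}&40.4&41.6&40.4&40.7&34.5&36.9\\
\text{right side is below}&40.0&40.7&37.6&38.0&33.7&34.0
\end{array}
\]
Each further increase of $k$ by one adds at least $\frac32\log5>2$ to $\frac32\log(Ab^{k-1})$ and less than $1$ to the right side. So \eqref{eqn:large} fails for every $k$, a contradiction.
\end{proof}

\section{Intermediate discriminants}\label{sec:sieve}

In this section we prove the following.

\begin{proposition}\label{prop:middle}
If $\#S\leq2$, then $|d|\leq5\cdot10^4$.
\end{proposition}

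We suppose that $\#S\leq2$ and $|d|>5\cdot10^4$, and we look for an integer $x$ for which Proposition~\ref{prop:criterion} yields a prime outside $S$.

\subsection{Admissible integers}
We first dispose of the primes $2$, $3$ and $5$.

If $d\equiv5\bmod8$, then $f$ is odd and $D\equiv1\bmod8$. We choose $x_0$ with $x_0^2\equiv D+16\bmod32$ and set $M=16$. For $x\equiv x_0\bmod M$, the integer $m_x=n_x/4$ is odd.

If $d\not\equiv5\bmod8$, we set $M=4$ and choose $x_0$ so that $m_x=n_x$ is odd for all $x\equiv x_0\bmod M$. For $d\equiv1\bmod8$ any odd $x_0$ will do, and for even $d$ one of $x_0=0,2$ will do.

Next we choose a set $\mathcal C$ of classes modulo $5$ on which $x^2\not\equiv D$. If $5$ splits in $K$, then $D=-3f^2d_K$ is zero or a non-residue modulo $5$, and we take the four non-zero classes. Otherwise we take any three such classes. We set
\[
(\alpha,\kappa)=(\tfrac8{15},\tfrac72)\quad\text{if }\#\mathcal C=4,\qquad
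(\alpha,\kappa)=(\tfrac25,5)\quad\text{if }\#\mathcal C=3,
\]
and we define
\[
\Acal=\{x\in\ZZ\mid |x|<\sqrt D,\ x\equiv x_0\bmod M,\ 3\nmid x,\ (x\bmod5)\in\mathcal C\}.
\]
For $x\in\Acal$, the integer $m_x$ is prime to $10$ and $m_x\equiv2\bmod3$. Hence an odd number of primes of $\Pcal$ divide $m_x$ to an odd power.

\begin{lemma}\label{lem:count}
Put $L=2\sqrt D/M$. Then $\#\Acal\geq\alpha(L-\kappa)$. For $q\in\Pcal$, each residue class modulo $q$ contains at most $\alpha(L/q+\kappa)$ elements of $\Acal$.
\end{lemma}

\begin{proof}
Write $x=x_0+Mt$, or $x=x_1+Mqt$ for a suitable $x_1$. Then $t$ ranges over an interval of length $L$ or $L/q$. It has to lie in a set $\mathcal T\subset\ZZ$ of density $\alpha$, obtained by removing one class modulo $3$ and $5-\#\mathcal C$ classes modulo $5$. Up to translation there are three such sets, and their gaps repeat one of the patterns
\[
(1,3,2,3,1,5),\qquad(4,3,2,1,2,3),\qquad(1,2,3,1,3,2,1,2).
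\]
The largest sum of $1-\alpha g$ over a run of consecutive gaps $g$ is $1$, $1$, $\frac{13}{15}$ respectively, that is, $\alpha\kappa-1$. Hence an interval of length $l$ contains at most $\alpha(l+\kappa)$ elements of $\mathcal T$. The lower bound $\alpha(l-\kappa)$ follows by taking the complement in a half-open interval whose length is a multiple of $15$.
\end{proof}

\subsection{The sieve inequality}
We set
\[
z=\frac{\sqrt D}{4\sqrt{11}}\quad\text{if }M=16,\qquad z=\frac{\sqrt D}{2\sqrt{11}}\quad\text{if }M=4 .
\]
Then $m_x\leq11z^2$ for all $x\in\Acal$. Let $\pi_{\Pcal}(z)$ be the number of primes of $\Pcal$ up to $z$, and put
\[
s=\#(S\cap\Pcal),\qquad\sigma=\sum_{q\in S\cap\Pcal}\frac1q,\qquad c=\frac{\kappa z}L .
\]
Thus $c=2\kappa/\sqrt{11}$ if $M=16$, and $c=\kappa/\sqrt{11}$ if $M=4$.

\begin{lemma}\label{lem:sieve}
We have
\begin{equation}\label{eqn:sieve}
1\leq\sum_{q\in\Pcal,\ q\leq z}\frac1q+\sigma+\frac{c\,(\pi_{\Pcal}(z)+1)+s(2c+1)}z .
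\end{equation}
\end{lemma}

\begin{proof}
We attach a weight $w(q)$ to each $q\in\Pcal$. If $q\in S$, put $w(q)=1$. If $q\notin S$ and $q\leq z$, put $w(q)=1$ when $q\mid f$ and $w(q)=\frac12$ when $q\nmid f$. Otherwise put $w(q)=0$. We claim that
\begin{equation}\label{eqn:weights}
\sum_{q\in\Pcal,\ q\mid m_x}w(q)\geq1\qquad(x\in\Acal).
\end{equation}

Suppose first that some $q\in\Pcal$ divides both $m_x$ and $f$. Then $q\mid x$, so $q^2\mid m_x$. The quotient $m_x/q^2$ is prime to $10$ and $\equiv2\bmod3$, so it has a prime factor in $\Pcal$. Thus $11q^2\leq m_x$, so $q\leq z$ and $w(q)=1$.

Suppose next that three primes $q_1<q_2<q_3$ of $\Pcal$ divide $m_x$. Then $11q_2^2<m_x$. So $q_1,q_2\leq z$, and each has weight at least $\frac12$.

In the remaining case, exactly one $q\in\Pcal$ divides $m_x$ to an odd power, and no prime of $\Pcal$ divides both $m_x$ and $f$. Moreover $5\nmid n_x$, and if $n_x$ is even, then $\ord_2n_x=2$ and $f$ is odd. Proposition~\ref{prop:criterion} gives $q\in S$, so $w(q)=1$. This proves \eqref{eqn:weights}.

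Let $\nu(q)$ be the number of solutions of $x^2\equiv D\bmod q$. Then $\nu(q)\leq2$, and $\nu(q)=1$ if $q\mid f$. We sum \eqref{eqn:weights} over $\Acal$, apply Lemma~\ref{lem:count} and divide by $\alpha L$. Since $\kappa/L=c/z$, the result is
\[
1-\frac cz\leq\sum_{q\in\Pcal}w(q)\nu(q)\Big(\frac1q+\frac cz\Big).
\]
Here $w(q)\nu(q)\leq1$ for $q\notin S$ and $w(q)\nu(q)\leq2$ for $q\in S$. Compare the right side with $\sum_{q\leq z}(1/q+c/z)$. A prime $q\in S\cap\Pcal$ contributes an excess of at most $1/q+c/z$ if $q\leq z$, and at most $2/q+2c/z$ if $q>z$. Both are at most $1/q+(2c+1)/z$, and \eqref{eqn:sieve} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:middle}}
We show that the right side of \eqref{eqn:sieve} is smaller than $1$.

Since $D>15\cdot10^4$, we have $z>29$. By Proposition~\ref{prop:large}, $|d|\leq5\cdot10^{11}$. If $s\geq1$, we are in case (III), so $|d|\leq10^{10}$. If $s=1$ and $M=16$, then $S$ consists of $2$ and a prime of $\Pcal$, so $5$ splits and $\kappa=\frac72$. If $s=2$, then $2$ and $5$ split, so $M=4$ and $\kappa=\frac72$. Hence $\sigma$, $c$ and $z$ are bounded above by the entries in one of the following rows. The last two columns will be explained below.
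\[
\begin{array}{l|ccr|cc}
&\sigma&c&z_{\max}&G(\log100)&G(\log z_{\max})\\ \hline
s=0,\ M=16&0&3.02&92400&<0.87&<0.984\\
s=0,\ M=4&0&1.51&184700&<0.62&<0.932\\
s=1&0.091&2.12&26200&<0.86&<0.986\\
s=2&0.150&1.06&26200&<0.76&<0.982
\end{array}
\]
We replace $\sigma$ and $c$ by these upper bounds.

Suppose first that $z<100$. The sum of $1/q$ in \eqref{eqn:sieve} is then less than $0.347$. The primes of $\Pcal$ lie in the classes $11,17,23,29$ modulo $30$, so $\pi_{\Pcal}(z)\leq\frac2{15}(z+1)$. Thus the right side of \eqref{eqn:sieve} is at most
\[
0.347+\sigma+\frac{2c}{15}+\frac1{29}\Big(\frac{17c}{15}+s(2c+1)\Big).
\]
In the four rows this is less than $0.87$, $0.61$, $0.99$, $0.90$ respectively.

Suppose now that $z\geq100$. By Lemma~\ref{lem:primes}, the right side of \eqref{eqn:sieve} is at most $G(\log z)$, where
\[
G(u)=0.51\log u-0.414+\sigma+\frac{0.51c}{u-1.5}+s(2c+1)e^{-u}.
\]
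The function $uG'(u)$ is increasing for $u>1.5$. So on the interval $[\log100,\log z_{\max}]$, the maximum of $G$ is attained at an endpoint. The values at the endpoints are bounded in the table, and all of them are less than $1$. This contradicts Lemma~\ref{lem:sieve}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Small discriminants and conclusion}
If $N_d$ has at most two prime divisors, then $|d|\leq5\cdot10^4$ by Proposition~\ref{prop:middle}. This range was searched by computer by Campagna \cite[Sect.~7 and Table~1]{Ca2}. His result is that exactly nine Galois orbits of singular moduli with $|d|\leq5\cdot10^4$ consist of $T$-units for some set $T$ with $\#T\leq2$. The nine values of $N_d$ displayed in Theorem~\ref{thm:main} are read off from the classical class polynomials, which have degree at most three. Each has at most two prime divisors, so these are the nine orbits. This proves Theorem~\ref{thm:main}.\qed

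\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $S\subset T_0\cup\{p,q\}$. Then $S$ does not contain all of $2,3,5$, so $K\neq\QQ(\rho)$ by Lemma~\ref{lem:split}~(1). By Lemma~\ref{lem:split}~(2), $S$ does not meet $T_0$. Hence $S\subset\{p,q\}$, and both assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Further problems}
Two natural extensions are beyond the method of this paper.

\medskip\noindent
\textit{Problem 1.} List the $d$ for which $N_d$ has exactly three prime divisors. The main difficulty is $S=\{2,3,5\}$, where no small prime is known to split in $K$ and Sect.~\ref{sec:close} does not apply.

\medskip\noindent
\textit{Problem 2.} Is $\{0,-2^{15}\}$ the only pair of distinct singular moduli whose difference has, up to sign, prime power norm? By \cite{Li}, this norm is never $\pm1$. For a general pair we have no substitute for \eqref{eqn:primitive}.

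\section*{Appendix: Two numerical estimates}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

The first lemma was used in Proposition~\ref{prop:infinite}, and the second in Sect.~\ref{sec:sieve}.

\begin{lemma}\label{lem:E4}
Let $r$ be the hyperbolic distance from $\tau$ to $\mathrm{SL}_2(\ZZ)\rho$, and let $y=\operatorname{Im}\tau$. Then
\[
y^2|E_4(\tau)|\geq3.2\min\{\sinh r,\tfrac15\}.
\]
\end{lemma}

\begin{proof}
Both sides are invariant under $\mathrm{SL}_2(\ZZ)$ and under $\tau\mapsto-\bar\tau$. So we may assume that $\zeta=\tau-\rho=u+it$ satisfies $-\frac12\leq u\leq0$ and $t\geq0$. Put $Q=e^{2\pi i\tau}$ and $Q_0=e^{2\pi i\rho}=-e^{-\pi\sqrt3}$. Then $|Q|\leq|Q_0|$. Since $E_4(\rho)=0$, we have $E_4(\tau)=240\sum_{n\geq1}\sigma_3(n)(Q^n-Q_0^n)$. Hence
\[
|E_4(\tau)|\geq240|Q-Q_0|\Big(1-\sum_{n\geq2}n\sigma_3(n)|Q_0|^{n-1}\Big)\geq220|Q-Q_0|\geq0.95|1-e^{2\pi i\zeta}| .
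\]
If $t\geq\frac15$, then $y>1.066$, and $y^2|E_4|\geq0.95y^2(1-e^{-2\pi/5})>0.64$.

Let $t\leq\frac15$. We have $|1-e^{2\pi i\zeta}|=2e^{-\pi t}|\sin\pi\zeta|$. From $|\sin\pi\zeta|^2=\sin^2\pi u+\sinh^2\pi t$ we get $|\sin\pi\zeta|\geq5\sin(\pi/5)\min\{|\zeta|,\frac15\}$. Thus
\[
y^2|E_4(\tau)|\geq5.58\,y^2e^{-\pi t}\min\{|\zeta|,\tfrac15\}.
\]
The functions $y^2e^{-\pi t}$ and $y^3e^{-\pi t}$ are log-concave in $t$. Evaluating them at $t=0$ and $t=\frac15$, we see that they are at least $0.606$ and $0.646$ on $[0,\frac15]$. The first bound settles the case $|\zeta|\geq\frac15$. If $|\zeta|\leq\frac15$, then
\[
\sinh r\leq\frac{|\tau-\rho|\,|\tau-\bar\rho|}{\sqrt3\,y}\leq\frac{|\zeta|(\sqrt3+\frac15)}{\sqrt3\,y}\leq1.116\frac{|\zeta|}y .
\]
The lemma now follows from $5.58\cdot0.646/1.116>3.2$.
\end{proof}

\begin{lemma}\label{lem:primes}
For $z\geq100$,
\[
\sum_{q\in\Pcal,\ q\leq z}\frac1q\leq0.51\log\log z-0.414,\qquad
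\pi_{\Pcal}(z)+1\leq\frac{0.51z}{\log z-1.5}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta(t)$ be the sum of $\log q$ over all primes $q\leq t$ with $q\equiv2\bmod3$. By McCurley \cite{Mc}, $\vartheta(t)\leq0.51t$ for all $t>0$. The primes of $\Pcal$ below $100$ are
\[
11,\ 17,\ 23,\ 29,\ 41,\ 47,\ 53,\ 59,\ 71,\ 83,\ 89 .
\]
The sum of their reciprocals is less than $0.3466$, and together with $2$ and $5$ they give $\vartheta(100)>42.8$. For a positive decreasing function $g$, partial summation yields
\[
\sum_{q\in\Pcal,\ 100<q\leq z}g(q)\log q\leq8.2\,g(100)+0.51\int_{100}^zg(t)\,dt .
\]
Taking $g(t)=1/(t\log t)$, we get the first inequality, because
\[
0.3466+\frac{8.2}{100\log100}-0.51\log\log100<-0.414 .
\]
Now take $g(t)=1/\log t$. For $\log t\geq4.5$, this is at most the derivative of $t/(\log t-1.5)$. Hence
\[
\pi_{\Pcal}(z)\leq11+1.8+0.51\Big(\frac z{\log z-1.5}-32.2\Big),
\]
which gives the second inequality.
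\end{proof}

\end{document}
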